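# Singlet-triplet bounds on the magnetic resonance intensity of a spin-Peierls chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the singlet-triplet formula used to fit the resonance intensity of α′-NaV₂O₅ is an upper bound for the interacting alternating Heisenberg chain when its gap is the difference $J_1-J_2$ of the exchange constants. This holds at every temperature, field and dimerization. With the gap $J_1+J_2$, the same formula bounds the low-field intensity from below. We also show that a gap fitted just below the transition starts linearly in the superlattice intensity even for strictly one-dimensional spins.

---

The inorganic compound α′-NaV₂O₅ dimerizes below $T_{\rm SP}\approx35$ K. Schmidt *et al.* [1] described the temperature dependence of its resonance intensity by that of a triplet lying an energy $\Delta$ above a singlet,

$$
F(\Delta)=\frac{e^{\beta h}-e^{-\beta h}}{e^{\beta\Delta}+1+e^{\beta h}+e^{-\beta h}} . \tag{1}
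$$

Here $h=g\mu_{\rm B}B>0$, $\beta=1/T$ and $k_{\rm B}=1$. Their fit required $\Delta$ to follow the superlattice intensity $I$, rather than the power $I^{1/3}$ of Cross and Fisher [2]. They suggested that the compound may therefore be less one-dimensional than assumed.

The transition is now known to involve charge order, but the alternating chain remains a working model for the spins [3]. Equation (1) is exact for isolated dimers [4], whereas the two exchange constants of this compound differ by only a few percent. In that regime one has Hartree-Fock theory [5], an approximate magnon formula [6] and accurate numerical fits [3]. We know of no explicit activated bound that covers all dimerizations and temperatures. In this communication we prove that eq. (1) itself is such a bound, with a gap given by the exchange constants.

We consider an open chain of $N=2M$ spins 1/2,

$$
H=\sum_{b=1}^{N-1}J_b\,{\bf S}_b\cdot{\bf S}_{b+1}-hS^z ,\qquad J_b\ge0 , \tag{2}
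$$

where ${\bf S}$ is the total spin, and we put $J_0=J_N=0$. Since $[H,S^-]=hS^-$, the absorption is a single line at the energy $h$ [7]. Its weight is $\langle[S^+,S^-]\rangle=2\langle S^z\rangle$. Up to a temperature-independent factor, the integrated intensity per pair of spins is therefore $A=\langle S^z\rangle/M$.

Each site $i$ touches one odd and one even bond. Let $D_i$ be the exchange on its odd bond minus that on its even bond, and define

$$
\Delta_-=\min_i D_i ,\qquad \Delta_+=\max_i\,(J_{i-1}+J_i).
$$

Our main result is that, whenever $\Delta_->0$,

$$
\boxed{\ \frac{F(\Delta_+)}{\cosh^2(\beta h/2)}\ \le\ A\ \le\ F(\Delta_-)\ } \tag{3}
$$

for all $T$, $h$ and $M$. No periodicity of the couplings is needed.

The alternating chain has $J_1=J(1+\delta)$ on odd bonds and $J_2=J(1-\delta)$ on even bonds, with $0<\delta\le1$. Here $\Delta_-=2\delta J$, and we may take $\Delta_+=2J$. The limit $h\to0$ of (3) bounds the susceptibility per spin, in units of $(g\mu_{\rm B})^2$:

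$$
\frac{1}{T\,(3+e^{2J/T})}\ \le\ \chi\ \le\ \frac{1}{T\,(3+e^{2\delta J/T})} . \tag{4}
$$

Neither statement depends on $M$, so both hold for the infinite chain.

The proof uses the loop representation of Aizenman and Nachtergaele [8]. Up to a constant, the exchange energy is $-\sum_bJ_bP_b$, where $P_b$ is the singlet projector, and we use this normalization from now on. After a rotation by $\pi$ about the $z$ axis on the even sites,

$$
2P_b=(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)(\langle{\uparrow\downarrow}|+\langle{\downarrow\uparrow}|).
$$

We draw each site as a vertical line on a cylinder whose vertical coordinate, the imaginary time, has period $\beta$. Expanding the partition function $Z$ in powers of the $J_b$ gives an integral over finite sets $\omega$ of *bridges* $(b,t)$. Each bridge carries the weight $\frac12J_b\,dt$, and we call the resulting measure $\nu(d\omega)$.

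A bridge cuts the lines $b$ and $b+1$ and reconnects them by a cap just below $t$ and a cup just above $t$. The lines thus form disjoint simple loops. The spin reverses at every cap and cup, so each loop admits two spin assignments. A contractible loop does not contribute to $S^z$ and has weight 2. Any other loop winds once around the cylinder, contributes $\pm1/2$, and has weight $2\cosh(\beta h/2)$.

We color the strip between the lines $b$ and $b+1$ black for odd $b$ and white for even $b$, including the outer strips $b=0,N$. The narrow gap between a cap and its cup connects the two neighboring strips and takes their color. Every loop then separates black from white, and we orient it with black on its left. At a cap or cup it makes a half-turn, to the left ($\sigma=+1$) on an odd bond and to the right ($\sigma=-1$) on an even bond. By the theorem of turning tangents, $\sum\sigma=\pm2$ for a contractible loop and $\sum\sigma=0$ for a winding loop.

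The winding loops divide the cylinder into annular *cells*. Removing from a cell the discs enclosed by its contractible loops leaves a connected region of one color. We call this region the *sea* and give the cell its color. Successive cells alternate in color, and the outer ones are white. Hence the number of winding loops is even, say $2k$. Each has vertical length at least $\beta$, and the total vertical length of all loops is $2M\beta$. In particular $k\le M$.

Let $\ell(\omega)$ be the number of contractible loops. We write $[Y]_k$ for the integral of $2^{\ell}Y$ with respect to $\nu$ over the configurations with $2k$ winding loops. With $a_k=[1]_k$ and $u=4\cosh^2(\beta h/2)$,

$$
Z=\sum_{k=0}^Ma_ku^k ,\qquad A=\tanh(\beta h/2)\,\frac{\langle k\rangle}{M},\qquad
F(\Delta)=\tanh(\beta h/2)\,\frac{u}{u+e^{\beta\Delta}-1}, \tag{5}
$$

where $\langle k\rangle=u\,\partial_u\ln Z$. We shall prove the stronger, field-independent statement

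$$
(k+1)\,(e^{\beta\Delta_-}-1)\,a_{k+1}\ \le\ (M-k)\,a_k ,\qquad 0\le k<M . \tag{6}
$$

Multiplying (6) by $u^k$ and summing gives $(e^{\beta\Delta_-}-1)\langle k\rangle/u\le M-\langle k\rangle$. By (5), this is the upper bound in (3).

To derive (6) we regard every point $v=(b,t)$, $1\le b<N$, as a *contact* of two strands. These are the cap and the cup if $v$ is a bridge, and the two vertical lines otherwise. The region between them is the *channel*. We put $\kappa(v)=+1$ if the channel is white and $\kappa(v)=-1$ if it is black. Contacts are counted with the measure

$$
m_\omega(dv)=\sum_{v'\in\omega}\delta_{v'}(dv)+\tfrac12J_b\,dt .
$$

At a bridge $\kappa=\sigma$. A vertical element $dt$ of line $i$ faces one black and one white strip, which together contribute $-\frac12D_i\,dt$ to $\kappa\,m_\omega$. Therefore, for any loop $\gamma$ and any bounded function $f$ on it,

$$
X_\gamma(f)\equiv\sum_{\text{turns of }\gamma}\sigma f-\frac12\int_\gamma D\,f\,dt
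=\int m_\omega(dv)\,\kappa(v)\sum_{\text{strands of }v\text{ in }\gamma}f . \tag{7}
$$

Here $\int_\gamma dt$ denotes integration over unsigned vertical length.

To *flip* a contact means to remove the bridge at $v$ if there is one, and to insert it otherwise. Because a bridge has weight $\frac12J_b\,dt$, the flip is an involution of the pairs $(\omega,v)$ that preserves $\nu(d\omega)\,m_\omega(dv)$. It reverses $\kappa$. It also respects the orientations, so it either joins two loops or splits one, and the winding numbers add. Since these numbers can only be $0$ or $\pm1$, there are three cases:

1. Two contractible loops join into a contractible loop.
2. A contractible loop and a winding loop join into a winding loop.
3. Two winding loops join into a contractible loop.

In the joined state of case 3 we call the contact *wrapping*. Let $R(\omega)$ be the $m_\omega$-measure of the wrapping contacts with a white channel. We bound $[R]_k$ from below and from above. All integrals converge absolutely, since $\ell\le N+|\omega|$ and the functions $f$ used below are uniformly bounded.

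For the lower estimate we take $f=1$, sum (7) over the winding loops, and apply $[\,\cdot\,]_{k+1}$. Contacts of case 1 do not occur. Those of case 2 cancel under the flip. Indeed, the joined state has two strands on a winding loop, while the split state has one such strand, twice the weight $2^\ell$, and the opposite $\kappa$.

Only contacts between two different winding loops remain, and each contributes $2\kappa$. Let $C_{\rm b}$ and $C_{\rm w}$ be the measures of those with black and white channels. Since $\sum\sigma=0$ on each winding loop,

$$
\frac12\Big[\int_{\text{winding loops}}D\,dt\Big]_{k+1}=2\,[C_{\rm b}-C_{\rm w}]_{k+1}\le2\,[C_{\rm b}]_{k+1}.
$$

The left side is at least $\beta\Delta_-(k+1)a_{k+1}$. The flip maps the contacts counted by $C_{\rm b}$ one-to-one onto those counted by $R$. In doing so it removes two winding loops and raises $\ell$ by one. Thus $2[C_{\rm b}]_{k+1}=[R]_k$, and

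$$
\beta\Delta_-\,(k+1)\,a_{k+1}\le[R]_k . \tag{8}
$$

For the upper estimate we mark a point $o$ on a vertical part of a contractible loop $\gamma$ that lies in a white cell. We unroll the cylinder, so that $\gamma$ lifts to a simple closed curve in the plane. Let $s$ be the height along this curve measured from $o$, and choose

$$
f_o=e^{\Delta_-|s|}.
$$

We claim that in every configuration

$$
X_\gamma(f_o)\le2 . \tag{9}
$$

Suppose the curve crosses a generic level $s$ exactly $2n(s)$ times. The part beyond this level, as seen from $o$, consists of $n(s)$ arcs. Each arc, closed by a horizontal segment, is a simple closed curve, so its half-turns add up to $\pm1$. The sum $\tau(s)$ of $\sigma$ over all turns beyond the level therefore satisfies $|\tau(s)|\le n(s)$. Writing $f_o=1+\Delta_-\int_0^{|s|}e^{\Delta_-x}dx$, we obtain

$$
\sum\sigma f_o=\sum\sigma+\Delta_-\int_{-\infty}^{\infty}e^{\Delta_-|s|}\,\tau(s)\,ds
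\le2+\Delta_-\int_{-\infty}^{\infty}e^{\Delta_-|s|}\,n(s)\,ds .
$$

The last term is at most $\frac12\int_\gamma Df_o\,dt$, because $D\ge\Delta_-$. This proves (9).

The allowed points $o$ have total vertical length at most $2(M-k)\beta$. Integrating (9) over them gives

$$
\Big[\int do\,X_\gamma(f_o)\Big]_k\le4(M-k)\,\beta\,a_k . \tag{10}
$$

We now evaluate the left side of (10) with the contact formula (7), treating the three cases in turn.

In case 1 the flip leaves all winding loops unchanged. It therefore preserves $k$ and the condition imposed on $o$. In the joined state both strands lie on $\gamma$. They have the same height, because the part of $\gamma$ between them closes into a contractible loop. In the split state the loop through $o$ has one strand at that height, and the weight is doubled. The signs $\kappa$ are opposite, so these contacts cancel.

In case 2 the second strand belongs to a winding loop. The channel borders this loop and lies in the cell of $\gamma$, so it is part of the white sea. These contacts have $\kappa=+1$, and omitting them can only decrease the sum.

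In case 3 the contact is wrapping. Its channel cannot lie in the disc of any contractible loop, since the flip would then produce two winding loops inside a disc. Hence the channel belongs to the sea of the cell of $\gamma$. The wrapping contacts of loops in white cells are therefore exactly those counted by $R$, and they have $\kappa=+1$.

The two strands of such a contact differ in height by $\beta$, because the part of $\gamma$ between them closes into a winding loop. The closed curve $\gamma$ crosses almost every intermediate level at least twice. Integration over $o\in\gamma$ thus gives, for each wrapping contact, at least

$$
2\int_0^\beta\big(e^{\Delta_-x}+e^{\Delta_-(\beta-x)}\big)\,dx=\frac{4\,(e^{\beta\Delta_-}-1)}{\Delta_-}.
$$

Comparing with (10), we find

$$
(e^{\beta\Delta_-}-1)\,[R]_k\le\beta\Delta_-\,(M-k)\,a_k . \tag{11}
$$

Equations (8) and (11) together give (6), which completes the proof of the upper bound.

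For the lower bound in (3) we first take $h=0$. A line without bridges is a winding loop. The probability that line $i$ has no bridges is $2Z_i/Z$, where $Z_i={\rm Tr}\,e^{-\beta H_i}$ belongs to the chain with spin $i$ deleted.

The function $Z$ is convex in the couplings. At fixed $\theta=J_{i-1}+J_i$ it is therefore largest when all of $\theta$ is placed on one bond at $i$. Let $P$ be the singlet projector of that bond. Its partial trace over spin $i$ is $1/2$, so the Golden-Thompson inequality gives

$$
Z\le{\rm Tr}\,\big\{e^{-\beta H_i}\,[1+(e^{\beta\theta}-1)P]\big\}=\tfrac12\,(3+e^{\beta\theta})\,Z_i .
$$

Summing over the $2M$ lines, we get $\langle k\rangle/M\ge4/(3+e^{\beta\Delta_+})$ at $u=4$. The mean $\langle k\rangle$ increases with $u$, since $u\,\partial_u\langle k\rangle$ is the variance of $k$. For $u\ge4$ it follows that

$$
\frac{\langle k\rangle}{M}\ge\frac{4}{3+e^{\beta\Delta_+}}\ge\frac4u\cdot\frac{u}{u+e^{\beta\Delta_+}-1}.
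$$

By (5) this is the lower bound in (3).

The two gaps are optimal in the following senses. For isolated identical dimers, (6), both bounds in (4), and the upper bound in (3) are equalities. The gap $2J$ in (4) cannot be lowered, because it already reproduces the Curie-Weiss term. The gap $J_1-J_2$ in (3) cannot be replaced by $J_1-cJ_2$ with a fixed $c<1$. That would give the uniform chain a magnetization plateau, contrary to its exact magnetization curve [9].

In (6) the gap $J_1-J_2$ is in fact the best possible for every ratio $J_2/J_1<1$. As $\beta\to0$ the configurations with the fewest bridges dominate. They cover all sites by disjoint bonds for $a_0$, and all but two sites for $a_1$, so that

$$
a_0\simeq(\beta J_1)^M,\qquad a_1\simeq(\beta J_1)^{M-1}\sum_{l=0}^{M-1}(M-l)\,(J_2/J_1)^l .
$$

Letting $M\to\infty$ next gives $Ma_0/(\beta a_1)\to J_1-J_2$.

We now turn to the interpretation of the resonance data. If the absolute intensity of an alternating chain is written as $A=F(\Delta)$, then (3) implies $\Delta\ge2\delta J$ at every temperature and frequency. In particular

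$$
A\le e^{-(2\delta J-h)/T},
$$

so the intensity is activated for every $\delta>0$ as long as $h<2\delta J$. With $I\propto\delta^2$, the law $\Delta\propto I$ cannot describe the activation energy of a weakly dimerized chain.

A fit can nevertheless return $\Delta\propto I$, because in ref. [1] the curves are scaled to the data at $T_{\rm SP}$. This procedure defines a gap $\Delta_{\rm fit}$ by

$$
\frac{A(T,\delta)}{A(T_{\rm SP},0)}=\frac{F(\Delta_{\rm fit})\big|_{T}}{F(0)\big|_{T_{\rm SP}}} . \tag{12}
$$

By Araki's theorem [10], the Gibbs state of an infinite chain with finite-range interactions depends analytically on the couplings and on $T>0$. Translation by one site shows that $A$ is even in $\delta$, so $A$ is analytic in $I=\delta^2$ near $I=0$. Since $\partial_\Delta\ln F=-\beta/u\ne0$ at $\Delta=0$, the implicit function theorem gives

$$
\Delta_{\rm fit}=c_1I+c_2\,(T_{\rm SP}-T)+O\big((I+|T_{\rm SP}-T|)^2\big),\qquad c_1=-uT\,\partial_I\ln A\,\big|_{T_{\rm SP},\,I=0}. \tag{13}
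$$

The high-temperature series [3] gives $\partial_I\ln A=-J^2/4T^2+O(T^{-3})$. By analyticity, $c_1$ can therefore vanish only for isolated values of $T_{\rm SP}$ at given $J$ and $h$.

If $I$ vanishes no faster than $T_{\rm SP}-T$, as in molecular field theory, then $\Delta_{\rm fit}=O(I)$. The onsets $I^{1/2}$ and $I^{1/3}$ are thus excluded for a strictly one-dimensional chain, and their failure near $T_{\rm SP}$ is no evidence against one-dimensionality. Equation (13) concerns only the onset. We do not claim that it reproduces the whole measured curve.

The bounds are not a substitute for numerical fits at small $\delta$. For NaV₂O₅ the values $J\approx640$ K and $\delta\approx0.034$ of ref. [3] give $2\delta J\approx44$ K, compared with a fitted gap of 103 K. Conversely, that activation energy forces $\delta\lesssim0.08$ for this $J$, without any scaling assumption. Our argument does not yield the expected exponent $2/3$ or the low-temperature prefactor. It also does not cover the next-nearest-neighbor exchange of CuGeO₃, for which the loop weights are no longer positive.

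The closest rigorous work concerns the random-cluster model with $q=4$, to which the loops are equivalent [8]. Duminil-Copin, Li and Manolescu [11] proved exponential decay away from its self-dual point, including the continuous-time case, with an unspecified rate. Chen *et al.* [12] recently obtained its critical exponents on the square lattice. These results concern the infinite plane, which corresponds to $T=0$ for the chain.

Pairing configurations by a flip is Smirnov's argument for the parafermionic observable [13]. It was adapted to $q=4$ in ref. [14] and used away from criticality for $q=2$ and $q>4$ in ref. [15]. Our use of it was also suggested by the Yangian symmetry of the uniform chain [16]. What is added here is the treatment of the winding loops on the thermal cylinder. The two estimates (8) and (11) for the wrapping contacts lead to the singlet-triplet formula with no loss in the constants.

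---

[1] S. Schmidt, W. Palme, B. Lüthi, M. Weiden, R. Hauptmann and C. Geibel, arXiv:cond-mat/9710318.

[2] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).

[3] D. C. Johnston *et al.*, Phys. Rev. B **61**, 9558 (2000); arXiv:cond-mat/0003271.

[4] B. Bleaney and K. D. Bowers, Proc. R. Soc. London A **214**, 451 (1952).

[5] L. N. Bulaevskii, Sov. Phys. Solid State **11**, 921 (1969).

[6] M. Troyer, H. Tsunetsugu and D. Würtz, Phys. Rev. B **50**, 13515 (1994).

[7] See, e.g., M. Oshikawa and I. Affleck, Phys. Rev. B **65**, 134410 (2002).

[8] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[9] R. B. Griffiths, Phys. Rev. **133**, A768 (1964).

[10] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[11] H. Duminil-Copin, J.-H. Li and I. Manolescu, arXiv:1711.02338.

[12] H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu and J. Xia, arXiv:2605.30030.

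[13] S. Smirnov, Ann. Math. **172**, 1435 (2010).

[14] H. Duminil-Copin, J. Phys. A **45**, 494013 (2012); arXiv:1208.3787.

[15] V. Beffara and H. Duminil-Copin, Ann. Probab. **40**, 2667 (2012); V. Beffara, H. Duminil-Copin and S. Smirnov, J. Phys. A **48**, 484003 (2015).

[16] D. Bernard, Int. J. Mod. Phys. B **7**, 3517 (1993).
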